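\documentclass[12pt]{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Kin}{K_{\mathrm{in}}}

\begin{document}
\begin{frontmatter}

\title{A sharp limit to intrinsic chaos in noisy population dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how much intrinsic chaos a population can sustain at a given level of
environmental noise, without assuming a parametric model. For a map with $m$
monotone branches and additive Gaussian noise we prove that the Lyapunov
exponent obeys $\lambda\le\ln(mR)$, where $R^2$ is the fraction of the variance
explained by density dependence. A similar bound, in terms of the mutual
information between successive generations, holds for any noise that acts
monotonically. Exactly solvable maps attain both bounds. In particular, the
complexity of a one--humped model with additive Gaussian noise is entirely
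environmental whenever $R^2\le 1/4$, and this value is the best possible. The
same bound holds for the sum of the positive Lyapunov exponents of threshold
models in any dimension. Weaker forms hold for smooth multispecies models and
for models with delays.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Recent analyses of ecological time series\cite{Rogers} have reopened an old
question\cite{Ellner,Grenfell,Stenseth}: do populations fluctuate because of
their own nonlinear dynamics, or because the environment drives them?

Gonz\'alez, Trujillo and Escalante\cite{GTE} studied this question with the
complexity measure of Refs.\cite{Paladin,Loreto}, whose intrinsic term is the
positive part of the Lyapunov exponent. They showed that this term vanishes for
a threshold autoregressive (SETAR) model fitted to the sheep of
St.~Kilda\cite{Grenfell}, and observed that it can be positive for other forms
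of density dependence. Their conclusion concerns one fitted map and depends on
its slopes.

The rigorous criteria that we know for the sign of the exponent also use the
slopes. Contraction on average gives a negative exponent\cite{Diaconis}.
Noise--induced order\cite{Matsumoto} has been proved with computer assistance
for a particular map\cite{Galatolo}, and Nisoli\cite{Nisoli} has given a general
criterion based on the integral of $\ln|f'|$. Positive exponents have been proved
for sufficiently steep maps\cite{Lian,Doukhan}. Entropy
balances\cite{Baxendale,Ruelle1,Ruelle2} give the ceiling $\ln m$ for a map with
$m$ monotone branches, but this ceiling never excludes chaos if the map has a
hump.

In this article we find the exact ceiling at each noise level. It involves no
slopes, and it yields the optimal condition under which {\it every} model with
$m$ branches has purely environmental complexity. We then bound the whole
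Lyapunov spectrum of multidimensional models, with constants that do not depend
on the dimension. To our knowledge these bounds are new.

Section 2 contains the definitions and the bound for a single population.
Section 3 constructs maps that attain it, and Section 4 applies it to sheep
models. Sections 5 and 6 treat interacting populations and delays. Section 7
discusses the consequences for distinguishing chaos from noise.

\section{Complexity of a single population}

Consider the random map
\begin{equation}
X_{n+1}=F(X_n,\xi_{n+1}), \label{model}
\end{equation}
where $X_n$ is real, $F$ is measurable, and the environmental variables $\xi_n$
are independent and identically distributed. We say that a function has at most
$m$ {\it branches} if the line can be cut into at most $m$ intervals, inside each
of which it is monotone and continuously differentiable. Flat pieces are
allowed, and so are jumps or poles at the cuts. We assume that $F(\cdot,z)$ has
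at most $m$ branches for every $z$.

Throughout the paper $X_n$ is a stationary solution, and $\xi_{n+1}$ is
independent of $X_n,X_{n-1},\ldots$. We assume that $X_n$ has a density $p$ and
that $\ln^+|\partial_xF|$ has finite mean, where $\ln^+=\max(\ln,0)$. The
Lyapunov exponent is
\begin{equation}
\lambda=\Ex\ln|\partial_xF(X_0,\xi_1)| .
\end{equation}
It may be $-\infty$, and it equals the usual time average if the solution is
ergodic.

The complexity used in Refs.\cite{GTE,Paladin,Loreto} is
\begin{equation}
K=h+\Kin,\qquad \Kin=\max(\lambda,0),
\end{equation}
where $h$ is the complexity of the noise. For continuous noise $h$ is finite
only at finite resolution\cite{Cencini}, so we work with the intrinsic term
$\Kin$. As in Ref.\cite{GTE}, we call the complexity entirely environmental when
$\Kin=0$.

We write $H$ for differential entropy, $I(\cdot\,;\cdot)$ for mutual information
and $D$ for relative entropy. Besides their elementary properties\cite{Cover} we
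need two facts. The first is the variational formula\cite{DV}
\begin{equation}
D(P\|Q)=\sup_{\psi\ \mathrm{bounded}}
\left[\Ex_P\,\psi-\ln\Ex_Q\,e^{\psi}\right]. \label{DV}
\end{equation}
The second is the entropy power inequality\cite{Stam,Cover}. For independent
vectors $A$ and $B$ in $\mathbb{R}^k$ with finite second moments,
\begin{equation}
e^{2H(A+B)/k}\ge e^{2H(A)/k}+e^{2H(B)/k}. \label{EPI}
\end{equation}

Our main result consists of three statements.

(i) {\it Let $\rho$ be the correlation coefficient between a square--integrable
function of $X_1$ and a normally distributed function of $\xi_1$. Then}
\begin{equation}
\lambda\le\ln m+\tfrac12\ln(1-\rho^2). \label{rho}
\end{equation}

(ii) {\it Let $\xi_n$ be real, with any distribution, and let $F(x,z)$ be
nondecreasing in $z$. Put $I=I(X_0;X_1)$. Then}
\begin{equation}
\lambda\le\ln(mr),\qquad r^2=1-e^{-2I}. \label{info}
\end{equation}

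(iii) {\it Let $F(x,z)=f(x)+\sigma z$, with $\sigma>0$ and $\xi_n$ standard
normal, and let $X_n$ have finite variance. Then}
\begin{equation}
\lambda\le\ln(mR),\qquad R^2=\frac{\Var f(X_0)}{\Var X_0}. \label{main}
\end{equation}

The hypothesis in (ii) says that a better year never produces a smaller
population. The number $r$ is Linfoot's informational correlation
coefficient\cite{Linfoot}.

Let us prove these statements. We begin with
\begin{equation}
\lambda\le\ln m-I(X_1;\xi_1). \label{balance}
\end{equation}
This is an inequality form of the entropy balances in
Refs.\cite{Baxendale,Ruelle1,Ruelle2}, and we derive it under the present
hypotheses. We may suppose that $\lambda>-\infty$. A change of variables on each
branch gives, for any $q\ge0$,
\begin{equation}
\int q(F(x,z))\,|\partial_xF(x,z)|\,dx\le m\int q(y)\,dy . \label{count}
\end{equation}
Take a bounded function $\psi(y,z)$ and define
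\[
W=e^{\psi(X_1,\xi_1)}\,|\partial_xF(X_0,\xi_1)|\,\frac{p(X_1)}{p(X_0)} .
\]
Let $\xi'$ be a copy of $\xi_1$ independent of $X_1$. Equation (\ref{count}),
with $q(y)=e^{\psi(y,z)}p(y)$, shows that $\Ex W\le m\,\Ex e^{\psi(X_1,\xi')}$.

In particular $\ln^+W$ is integrable. Hence so is the positive part of
$\Delta=\ln p(X_1)-\ln p(X_0)$. If we truncate $\ln p$ at the levels $\pm M$, the
corresponding difference has mean zero by stationarity. Its positive and
negative parts increase to those of $\Delta$ as $M\to\infty$, so $\Ex\Delta=0$.
Jensen's inequality now gives
\[
\lambda+\Ex\psi(X_1,\xi_1)=\Ex\ln W\le\ln m+\ln\Ex e^{\psi(X_1,\xi')} .
\]
Taking the supremum over $\psi$ and using (\ref{DV}), we obtain (\ref{balance}).

For (i), call the two functions $U$ and $\zeta$, where $\zeta$ is the normal one,
and give them mean $0$ and variance $1$. The variance of $\zeta-\rho U$ is
$1-\rho^2$. Since the normal law maximizes entropy at fixed variance,
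\[
I(X_1;\xi_1)\ge I(U;\zeta)\ge H(\zeta)-H(\zeta-\rho U)\ge-\tfrac12\ln(1-\rho^2).
\]
This proves (\ref{rho}). In (iii) the correlation between $X_1$ and $\xi_1$
satisfies $\rho^2=\sigma^2/\Var X_1=1-R^2$, which proves (\ref{main}).

For (ii) we use the monotone transport argument of Talagrand\cite{Talagrand}
(see also Refs.\cite{Bolley,Rioul}). If $I=\infty$, Eq.(\ref{balance}) is enough,
so let $I<\infty$. Every real law is the image of the standard normal law under
a nondecreasing function. We can therefore take $\xi_1$ standard normal without
changing $\lambda$, $m$ or $I$. Let $\varphi$ and $\Phi$ be the standard normal
density and distribution function, let $\Pi$ be the distribution function of
$X_n$, and put
\[
g(x,z)=\Phi^{-1}\bigl(\Pi(F(x,z))\bigr),\qquad U=g(X_0,\xi_1).
\]
Then $U$ is a function of $X_1$ and is standard normal.

Since $I(X_0;U)\le I<\infty$, for almost every value $x$ of $X_0$ the variable
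$U$ has a conditional density $q_x$, with distribution function $Q_x$. The
function $g(x,\cdot)$ is then strictly increasing, and $Q_x(g(x,z))=\Phi(z)$. For
almost every $z$, the function $g(x,\cdot)$ is differentiable at $z$, and
$Q_x'=q_x$ at the point $g(x,z)$ because the law of this point has a density.
Thus $q_x(g)\,\partial_zg=\varphi(z)$. As $U$ and $\xi_1$ have the same law,
\begin{equation}
\Ex\ln\partial_zg(X_0,\xi_1)=-\Ex\ln\frac{q_{X_0}(U)}{\varphi(U)}
=-I(X_0;U)\ge-I .
\end{equation}
Integration by parts gives
$\int zg\,\varphi\,dz=\int\varphi\,dg\ge\int\varphi\,\partial_zg\,dz$, since the
singular part of the measure $dg$ is nonnegative. By Jensen's inequality,
\begin{equation}
\rho=\Ex[U\xi_1]\ge\Ex\,\partial_zg\ge e^{-I}.
\end{equation}
Inserting this in (\ref{rho}) we obtain (\ref{info}).

\section{Exactly solvable maps}

We now show that (\ref{rho}), (\ref{info}) and (\ref{main}) are sharp for every
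$m$ and every noise level.

Let $T_m$ be the continuous zigzag map of $[0,1]$ with $T_m(0)=0$ and $m$ full
branches of slope $\pm m$. It preserves the uniform law, and it is conjugate to
the map solved by the functions $\sin^2(\theta\pi m^n)$ of Ref.\cite{GTE}. The
function
\begin{equation}
C(x)=\Phi^{-1}\bigl(T_m(\Phi(x))\bigr)
\end{equation}
has $m$ branches, separated by poles, and preserves the standard normal law. By
the chain rule,
\begin{equation}
\ln|C'(x)|=\ln m+\tfrac12\left[C(x)^2-x^2\right]. \label{slope}
\end{equation}
For $0<R<1$ consider
\begin{equation}
X_{n+1}=R\,C(X_n)+\sqrt{1-R^2}\;\xi_{n+1}, \label{solv}
\end{equation}
with $\xi_n$ standard normal. The standard normal law is stationary. It is the
only stationary law, because the transition density is positive.

The explained fraction of the variance is $R^2$. The correlation between $X_1$
and $\xi_1$ is $\sqrt{1-R^2}$. Also $I=-\frac12\ln(1-R^2)$, so that $r=R$. The
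bracket in (\ref{slope}) has mean zero, and therefore
\begin{equation}
\lambda=\ln(mR).
\end{equation}
All three bounds are equalities. For $m=2$, Eq.(\ref{solv}) is a one--humped map
that is chaotic precisely when $R^2>1/4$.

The poles are not essential: bounded Lipschitz maps come arbitrarily close to
equality in (\ref{main}). To see this, replace $T_m$ by $\delta+(1-2\delta)T_m$,
with $0<\delta<1/2$. This gives a bounded Lipschitz function $C_\delta$ with $m$
branches, such that $|C_\delta|\le|C|$ and $C_\delta\to C$ almost everywhere as
$\delta\to0$. By Doeblin's condition the modified map (\ref{solv}) has a
stationary density $p_\delta$, whose moments are all finite. The $p_\delta$ are
convolutions with a fixed normal density, so they are uniformly bounded and
uniformly Lipschitz.

Define $x_0$ by $\Phi(-x_0)=1/(2m)$. For $|x|\ge x_0$ we have $|C(x)|\le|x|$. On
$[-x_0,x_0]$ the function $C^4$ is integrable, because $\int C^4\varphi=3$.
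Minkowski's inequality then gives $\|X_1\|_4\le R\|X_0\|_4+\mathrm{const}$, with
a constant independent of $\delta$. The fourth moments are thus uniformly
bounded, and the family $p_\delta$ is relatively compact in $L^1$.

By dominated convergence, every limit point as $\delta\to0$ is stationary for
(\ref{solv}), and so equals $\varphi$. Consequently $\Ex X_0\to0$ and
$\Ex X_0^2\to1$. Stationarity gives
$R^2\Ex C_\delta(X_0)^2=\Ex X_0^2-(1-R^2)\to R^2$. The explained fraction of the
variance therefore tends to $R^2$, while the exponent is
\[
\ln[(1-2\delta)mR]+\tfrac12\Ex\left[C_\delta(X_0)^2-X_0^2\right]
\longrightarrow\ln(mR).
\]

\section{Sheep population models}

The model of Ref.\cite{Grenfell} for the logarithm of the population can be
written as
\begin{equation}
X_{n+1}=f(X_n)+\sigma(X_n)\,\xi_{n+1}, \label{sheep}
\end{equation}
with $\xi_n$ standard normal. The amplitude $\sigma(x)$ equals $\sigma_0=0.183$
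below a threshold $c$ and $\sigma_1=0.293$ above it. The fitted $f$ has slope
$0.912$ below $c$ and is constant above it. This is why its exponent is
negative\cite{GTE}.

Let us drop the fitted form. Let $c$ be arbitrary, and let $f$ be any function
with one branch on each side of $c$, however steep or curved. Then $m=2$. Assume
that the variance is finite and define $R^2$ as in (\ref{main}). The correlation
between $X_1$ and $\xi_1$ satisfies
\[
\rho^2=\frac{(\Ex\sigma)^2}{\Var X_1}=(1-R^2)\frac{(\Ex\sigma)^2}{\Ex\sigma^2}.
\]
From $(\sigma-\sigma_0)(\sigma-\sigma_1)=0$ we get
\[
(\sigma_0+\sigma_1)\Ex\sigma=\Ex\sigma^2+\sigma_0\sigma_1
\ge2\left(\sigma_0\sigma_1\Ex\sigma^2\right)^{1/2}.
\]
Equation (\ref{rho}) now yields
\begin{equation}
\lambda\le\ln2+\tfrac12\ln\left[1-\eta(1-R^2)\right],\qquad
\eta=\frac{4\sigma_0\sigma_1}{(\sigma_0+\sigma_1)^2}.
\end{equation}

For the amplitudes above $\eta>0.946$. Hence {\it every model of this class with
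$R^2\le0.207$ has entirely environmental complexity}. If $0.183$ and $0.293$ are
read as variances, as in Ref.\cite{GTE}, then $\eta$ is larger and the statement
still holds. Whether the real population lies below this value of $R^2$ is a
statistical question that we do not study here.

The second model in Ref.\cite{GTE}, taken from Ref.\cite{Stenseth}, has slopes
$1$ and $1-b$ and is chaotic for $b>2$. It also has two branches. With a constant
noise amplitude we conclude that $b>2$ forces $R^2>1/4$, and that
$\Kin\le\ln(2R)$ no matter how large $b$ is. The bound $\lambda\le\ln(2R)$ applies
equally to the Ricker and Maynard Smith--Slatkin maps with Gaussian noise on the
logarithmic scale.

\section{Interacting populations}

Let $X_n\in\mathbb{R}^d$ describe several species, patches or age classes, with
\begin{equation}
X_{n+1}=Y_n+\xi_{n+1},\qquad Y_n=f(X_n). \label{vector}
\end{equation}
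The noise is centered Gaussian with nonsingular covariance $\Sigma$. We assume
that $f$ is continuously differentiable outside a closed set of measure zero,
and that $|X_0|^2$ and $\ln^+\|f'(X_0)\|$ have finite means. We keep the notation
$I=I(X_0;X_1)$ and define the signal--to--noise ratio
\begin{equation}
s=\mathrm{tr}\left(\Sigma^{-1}\mathrm{Cov}\,Y_0\right),
\end{equation}
which we suppose positive. For $d=1$ we have $R^2=s/(1+s)$. After a linear change
of coordinates $\Sigma$ is the identity, and $s=\Ex|Y_0-\Ex Y_0|^2$.

Let $M_N=f'(X_{N-1})\cdots f'(X_0)$. The sum of the $k$ largest Lyapunov
exponents is\cite{Arnold}
\begin{equation}
\Lambda_k=\lambda_1+\cdots+\lambda_k=\inf_N N^{-1}\Ex\ln\|\wedge^kM_N\| .
\end{equation}
The intrinsic complexity is now the sum of the positive exponents,
$\Kin=\max(0,\Lambda_1,\ldots,\Lambda_d)$. The argument of Section 2 would control
only $\Lambda_d$, which may be negative in a chaotic system. We will prove two
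statements for every $k$.

(iv) {\it Let the space be divided into $m$ regimes, on each of which $f$ is
affine. Then}
\begin{equation}
\Lambda_k\le\ln m+\frac k2\ln\min\left(\frac{s}{s+k},\;1-e^{-2I/k}\right).
\label{tar}
\end{equation}
The right--hand side decreases with $k$. Hence
\begin{equation}
\Kin\le\ln^+\left[m\,\min\left(\sqrt{s/(1+s)},\;r\right)\right],
\end{equation}
which is the one--dimensional bound. In particular, a model with two regimes can
be chaotic only if $s>1/3$, whatever the dimension and the shape of the regimes.

(v) {\it Suppose that, for every $k\times d$ matrix $G$ and every
$y\in\mathbb{R}^k$, the equation $Gf(x)=y$ has at most $m_k$ nondegenerate
solutions on each affine $k$--plane. Then, with $\gamma$ Euler's constant,}
\begin{equation}
\Lambda_k\le\ln m_k+\frac12\ln\frac{(2e^{\gamma}s)^k}{k!}. \label{smooth}
\end{equation}
For $k=1$ the hypothesis holds if every linear combination of the components of
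$f$ has at most $m_1$ branches along every line. Chaos then requires
$s>1/(2e^\gamma m_1^2)$. The map (\ref{solv}), with pure noise in the remaining
coordinates, is chaotic for $s>1/(m^2-1)$. For $m_1\ge2$ the threshold is
therefore optimal within a factor smaller than $5$, in every dimension.

If $m_k\le m^k$ for all $k$, the inequality $t^k/k!\le e^t$ turns (\ref{smooth})
into
\begin{equation}
\Kin\le e^{\gamma}m^2s .
\end{equation}
By B\'ezout's theorem this applies to piecewise polynomial maps, with $m$ equal
to the degree times the number of pieces.

Both proofs follow a random tangent plane. We may suppose that
$\Lambda_k>-\infty$. Choose a $k$--dimensional subspace $V_0$ uniformly at random,
independently of the process. Put $V_{n+1}=f'(X_n)V_n$, and let $j_n$ be the
factor by which $f'(X_n)$ multiplies $k$--volumes in $V_n$.

Let $v$ be the unit $k$--vector of $V_0$, and $w$ that of the $k$ leading right
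singular vectors of $M_N$. Then
\[
j_0\cdots j_{N-1}\ge\|\wedge^kM_N\|\,|\langle v,w\rangle| .
\]
By rotation invariance $\Ex\ln|\langle v,w\rangle|$ is a finite constant that
depends only on $d$ and $k$. Thus the $V_n$ have dimension $k$ almost surely, the
$\ln j_n$ are integrable, and
\begin{equation}
\Lambda_k\le\liminf_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\Ex\ln j_n . \label{avg}
\end{equation}
Note that $\xi_{n+1}$ is independent of the pair $(Y_n,V_{n+1})$. Given this
pair, its components $\xi_{n+1}^{\parallel}$ along $V_{n+1}$ and
$\xi_{n+1}^{\perp}$ across it are independent standard normal vectors.

Let us prove (iv). We condition on affine planes, much as one conditions on
unstable manifolds in smooth ergodic theory\cite{LY}. Put $L_n=X_n+V_n$ and
$L_n'=Y_n+V_{n+1}$, and define
\begin{equation}
a_n=H(X_n|L_n),\qquad b_n=H(Y_n|L_n'),\qquad
c_n=H(Y_n+\xi_{n+1}^{\parallel}|L_n').
\end{equation}
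Each entropy is taken with respect to $k$--volume on the given plane.

Conditioning further on $Y_{n-1}$ and $\xi_n^{\perp}$ shows that
$a_n\ge\frac k2\ln2\pi e$. On the other hand, the position of $Y_n$ in $L'_n$ is
described isometrically by the projection of $Y_n-\Ex Y_n$ on $V_{n+1}$. Its mean
square is at most $s$, so the maximum entropy property gives
\begin{equation}
\nu_n\equiv\frac{e^{2b_n/k}}{2\pi e}\le\frac sk . \label{nu1}
\end{equation}
In the same way $a_n\le\frac k2\ln[2\pi e(s+d)/k]$, so the $a_n$ are bounded.

Let $S_n$ be the regime of $X_n$. The pair $(L_n,S_n)$ determines $L'_n$, and also
an affine bijection from $L_n$ to $L'_n$ that has Jacobian $j_n$ and sends $X_n$
to $Y_n$. Conditioning on $S_n$ lowers an entropy by at most $\ln m$. Therefore
\begin{equation}
b_n\ge H(Y_n|L_n,S_n)=H(X_n|L_n,S_n)+\Ex\ln j_n\ge a_n-\ln m+\Ex\ln j_n .
\label{fold}
\end{equation}

Next, $L_{n+1}=L'_n+\xi^{\perp}_{n+1}$, and so
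\begin{equation}
a_{n+1}\ge H(X_{n+1}|L'_n,\xi^{\perp}_{n+1})=c_n
\ge\frac k2\ln\left[2\pi e(1+\nu_n)\right]. \label{gain}
\end{equation}
For the last step we apply (\ref{EPI}) on each plane $L_n'$ and average, using
the convexity of $b\mapsto\ln(e^{2b/k}+2\pi e)$. We also have
\[
c_n-\frac k2\ln2\pi e=I(Y_n;X_{n+1}|L'_n)\le I(Y_n,L'_n;X_{n+1})=I,
\]
because $\xi_{n+1}$ is independent of $(X_n,L_n')$. Together with (\ref{gain})
this gives
\begin{equation}
1+\nu_n\le e^{2I/k}. \label{nu2}
\end{equation}

Since $b_n=\frac k2\ln(2\pi e\nu_n)$, Eqs.(\ref{fold}) and (\ref{gain}) combine
into
\[
\Ex\ln j_n\le\ln m+\frac k2\ln\frac{\nu_n}{1+\nu_n}+a_{n+1}-a_n .
\]
We insert (\ref{nu1}) or (\ref{nu2}) and average over $n$. The last two terms
telescope, and (\ref{avg}) gives (\ref{tar}).

To prove (v) we measure volumes by random projections. This is Crofton's idea,
and bounds on volume growth in terms of degree are familiar from Yomdin's
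theory\cite{Yomdin}. Let $G$ be a $k\times d$ matrix of independent standard
normal entries, independent of everything else. Condition on $G$, $V_n$,
$Y_{n-1}$ and $\xi_n^{\perp}$. The point $X_n$ is then parametrized by the
orthonormal coordinates $t\in\mathbb{R}^k$ of $\xi_n^{\parallel}$, which have the
standard normal density $\varphi_k$.

Put $\Psi(t)=G\,(f(X_n)-\Ex Y_0)$, and let $q$ be the centered normal density on
$\mathbb{R}^k$ with variance $s$ in each coordinate. The area formula gives the
analogue of (\ref{count}):
\[
\Ex\left[\frac{q(\Psi(t))\,|\det\Psi'(t)|}{\varphi_k(t)}\right]\le m_k .
\]
Since $\Ex|\Psi|^2=ks$ and $\Ex|t|^2=k$, Jensen's inequality yields
\begin{equation}
\Ex\ln|\det\Psi'|\le\ln m_k+\frac k2\ln s . \label{upper}
\end{equation}

Given $X_n$ and $V_n$, the restriction of $G$ to $V_{n+1}$ is a standard normal
$k\times k$ matrix. By Gram--Schmidt orthogonalization, its squared determinant
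is a product of chi--square variables $\chi_1^2,\ldots,\chi_k^2$. We have
$\Ex\ln\chi_1^2=-\ln(2e^\gamma)$, and concavity of the logarithm gives
$\Ex\ln\chi_i^2\ge\ln i+\Ex\ln\chi_1^2$. Hence
\begin{equation}
\Ex\ln|\det\Psi'|\ge\Ex\ln j_n+\frac12\ln\frac{k!}{(2e^\gamma)^k}. \label{lower}
\end{equation}
Equations (\ref{upper}), (\ref{lower}) and (\ref{avg}) prove (\ref{smooth}).

\section{Delayed density dependence}

Consider a single population with $\ell$ lags,
\begin{equation}
X_{n+1}=f(Z_n)+\sigma\xi_{n+1},\qquad Z_n=(X_n,\ldots,X_{n-\ell+1}),
\end{equation}
where $\xi_n$ is standard normal. Section 5 does not apply, because the noise
enters only one component of $Z_n$. We keep its regularity and moment
assumptions, and put $s=\Var f(Z_0)/\sigma^2>0$.

(vi) {\it Let $f$ have at most $m$ branches in each argument when the others are
fixed. If $m^2\ell^5s\le1$, then}
\begin{equation}
\lambda_1\le\frac1\ell\ln\left(e^2\ell^{5/2}m\sqrt s\right). \label{delay}
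\end{equation}
Thus $\Kin=0$ when $s\le e^{-4}m^{-2}\ell^{-5}$. Replacing $C(X_n)$ by
$C(X_{n-\ell+1})$ in (\ref{solv}) gives
$\lambda_1=\ell^{-1}\ln[m\sqrt{s/(1+s)}\,]$, so the dependence on $m$ and $s$ is
the correct one.

To prove (\ref{delay}), shift and rescale so that $\Ex X_n=0$ and $\sigma=1$. Then
$\Ex f^2=s$ and $\Ex X_n^2=1+s$. The chain rule gives
$H(Z_0)\ge\frac\ell2\ln2\pi e$. The law $P$ of $Z_0$ and the standard normal law
$Q$ on $\mathbb{R}^\ell$ therefore satisfy $D(P\|Q)\le\ell s/2$.

Define
\[
B=\sum_{i=1}^{\ell}|\partial_if|,\qquad \omega=e^{-f^2/(2\ell s)},\qquad
\kappa=\frac{1}{m\ell^{5/2}\sqrt s}\ge1 .
\]
We apply (\ref{count}) in each argument and use $\varphi\le(2\pi)^{-1/2}$. This
gives $\Ex_Q[B\omega]\le\ell m\sqrt{\ell s}=1/(\kappa\ell)$. Since $\omega\le1$,
we have $1+\kappa B\le(1+\kappa B\omega)/\omega$. The inequality contained in
(\ref{DV}) extends to nonnegative $\psi$ by monotone convergence, and so
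\begin{equation}
\Ex_P\ln(1+\kappa B)\le\frac1{2\ell}+\frac{\ell s}{2}
+\ln\left(1+\frac1\ell\right)\le\frac2\ell . \label{B}
\end{equation}

Now let $u_n$ solve the linearized equation. Put $\tau=\kappa^{-1/\ell}\le1$ and
use the norm $\|u\|_n=\max_{0\le i<\ell}\tau^i|u_{n-i}|$. The new component obeys
$|u_{n+1}|\le\tau\kappa B(Z_n)\|u\|_n$, and the weight of each old component is
multiplied by $\tau$. Hence
\[
\|u\|_{n+1}\le\tau\left[1+\kappa B(Z_n)\right]\|u\|_n .
\]
With (\ref{B}) this gives $\lambda_1\le(2-\ln\kappa)/\ell$, which is
(\ref{delay}).

\section{Chaos and predictability}

A common way to separate chaos from noise, proposed in Ref.\cite{Sugihara} and
used in Ref.\cite{GTE}, is to compute the correlation between forecast and
observed values. In the additive model of Section 2 the best one--step forecast
is $f(X_n)$, and its correlation with $X_{n+1}$ is exactly $R$. Equation
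(\ref{main}) can thus be read as
\begin{equation}
R\ge e^{\lambda}/m .
\end{equation}
Chaos forces a definite amount of short--term predictability. For a one--humped
map the forecast correlation must exceed $1/2$.

An imperfect forecast underestimates $R$, so poor forecasts alone do not exclude
chaos. Equation (\ref{rho}) avoids this difficulty, because it holds for any
normally distributed index of the current environment, even an incomplete one.
If $m=2$ and such an index explains three quarters of the variance of the
population, then $\Kin=0$.

The hypotheses cannot be omitted. Letting $m$ grow in (\ref{solv}) produces chaos
with arbitrarily small $R$. The linear autocorrelation cannot replace $R$: for
even $m$ the function $C$ is even, and successive values of (\ref{solv}) are
uncorrelated. Monotonicity in the noise is needed in (\ref{info}), since
$X_{n+1}=2X_n+\xi_{n+1}$ (mod $1$), with $\xi_n$ uniform on $[0,1]$, has $I=0$ and
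$\lambda=\ln2$.

There is also a criterion for noise--induced order that requires no knowledge of
the stationary law. Let $X_{n+1}=f(X_n)+\epsilon_{n+1}$ on the line, where $f$ has
at most $m$ branches and takes values in an interval of length $\mathcal{L}$. Let
the noise have finite variance and finite entropy. If $\lambda>-\infty$, then
$I(X_1;\epsilon_1)=H(X_1)-H(f(X_0))$ is finite by (\ref{balance}). Moreover
$H(f(X_0))\le\ln\mathcal{L}$. Equations (\ref{EPI}) and (\ref{balance}) give
\begin{equation}
\lambda\le\ln m-\tfrac12\ln\left(1+e^{2H(\epsilon_1)}/\mathcal{L}^2\right).
\end{equation}
For example, Gaussian noise with standard deviation at least $0.42\,\mathcal{L}$
makes the exponent of every such one--humped map negative.

\section{Conclusion}

Ref.\cite{GTE} showed that the complexity of one fitted population model is
entirely environmental. We have found the exact range of noise levels in which
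this conclusion holds for all maps with a given number of branches. Under
additive Gaussian noise the largest possible intrinsic complexity is
$\ln^+(mR)$. Under arbitrary monotone noise it is $\ln^+(mr)$. Threshold models
with nonsingular additive Gaussian noise obey the same limits in every
dimension.

We do not claim that the constants in Section 5, or the power of $\ell$ in
Section 6, are optimal. Our proofs also use the independence of successive
environments. The sharp limit for an autocorrelated environment remains to be
found.

\end{document}
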